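\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Nd}{N_{\rm dot}}
\newcommand{\Hp}{H_{\rm proj}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Reaching the Sachdev-Ye-Kitaev limit with Majorana wires and a small quantum dot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Majorana wires coupled to a disordered quantum dot approximate the Sachdev-Ye-Kitaev (SYK) model. Independent couplings, however, require $\Nd\gtrsim N^3$ dot sites for $N$ wires, and even then residual correlations might invalidate the large-$N$ solution. We show that $\rho=N/\Nd\ll1$ suffices. We prove that the weakly interacting device, excited levels included, has the SYK free energy and ground-state energy up to errors that do not grow with $N$. We then reduce the zero-mode model, at large $N$ and any $\rho$, to self-consistent equations that sum all non-Wick diagrams. The fermion dimension stays within $O(\sqrt\rho)$ of $1/4$ down to exponentially small energies. For interactions on disjoint quartets of sites, the device tunes itself to the critical point of the pseudogap Anderson model and realizes a line of non-Fermi liquids with dimension $\frac14+\frac34(1-\frac{4\ln2}{\pi})\rho+O(\rho^2)$.
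\end{abstract}

\maketitle

{\bf \emph{Introduction.}}~Majorana zero modes make it possible to build fermionic systems in which interactions set the only energy scale. The Sachdev-Ye-Kitaev (SYK) model \cite{SachdevYe,KitaevTalks,MS} is the best-understood such system: it is solvable, has no quasiparticles, and shares its low-energy dynamics with black holes. Chew, Essin, and Alicea (CEA) \cite{CEA} proposed building it from $N$ topological wires attached to a disordered quantum dot, one of several schemes in which random wavefunctions supply the random couplings \cite{PikulinFranz,Chen,Topchyan}. Here we determine how large the dot must be and find the physics that emerges when it is small.

The target Hamiltonian is
\begin{equation}
H_{\rm SYK}=\sum_{i<j<k<l}J_{ijkl}\gamma_i\gamma_j\gamma_k\gamma_l,
\end{equation}
with $\gamma_i^2=1$ and independent centered Gaussian couplings of variance $3!\bar J^2/N^3$. At large $N$ the imaginary-time Green's function $G(\tau)=N^{-1}\sum_i\langle\gamma_i(\tau)\gamma_i(0)\rangle$ obeys
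\begin{equation}
G(\omega)^{-1}=-i\omega/2-\Sigma(\omega),\quad \Sigma(\tau)=\bar J^2G(\tau)^3,
\label{SD}
\end{equation}
and decays as $|\tau|^{-2\Delta}$ with $\Delta=1/4$.

The CEA analysis leaves three difficulties. First, independent couplings require $\Nd\gtrsim N^3$ dot sites, which for local interactions forces $\bar J\propto N^{-3}$. Second, the remaining non-Wick correlations generate factorially many diagrams, whose sum was left open. Third, excited dot levels were discarded by comparing energy scales, with no error estimate.

The closest later work is that of Lantagne-Hurtubise, Li, and Franz \cite{LLF}, who studied Gaussian wavefunctions with interactions on disjoint quartets of sites. They recovered Eq.~\eqref{SD} to lowest order for $\Nd\gg N$. Exact diagonalization suggested a varying exponent and a transition near $\Nd=N$, but the model was not solved beyond that order. Sparse and hypergraph SYK models also retain SYK physics with far fewer than $N^4$ terms \cite{Xu,Garcia,Prakash}, and a rigorous ground-state comparison exists for independent sparse couplings \cite{Ding}. Varying exponents have been computed for low-rank models \cite{Bi,Kim}, whose couplings are quadratic in the random variables. In the dot they are quartic.

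We obtain three results, all controlled by
\begin{equation}
\rho=N/\Nd .
\end{equation}
The first is an error bound for the full device, under which $\bar J$ can stay fixed as $N\to\infty$. The second is a closed set of large-$N$ equations at arbitrary $\rho$. The third is their low-energy solution, including the exponents. The bound is a theorem. The other two results rest on the replica-diagonal saddle point and the perturbative renormalization group, and have the same status as the usual derivation of Eq.~\eqref{SD}.

{\bf \emph{Setup.}}~We adopt the random-matrix model of CEA. The dot hosts fermions $c_a=(\eta_a+i\tilde\eta_a)/2$ on $\Nd\ge N$ sites, and each wire contributes one mode $\gamma_i$. An antiunitary symmetry $\mathcal T$ fixes $\eta_a$ and $\gamma_i$ and reverses $\tilde\eta_a$. Collect the $D=\Nd+N$ even Majoranas in a vector $\Gamma$ and the odd ones in $\tilde\Gamma$. Then
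\begin{equation}
H=\frac i2\Gamma^TM\tilde\Gamma+H_{\rm int},
\end{equation}
where the real $D\times\Nd$ matrix $M$ has independent centered Gaussian entries of variance $v=W^2/\Nd$. The scale $W$ sets the bandwidth.

The interaction is any nonrandom, $\mathcal T$-invariant sum of products of two or four dot Majoranas. We require only that its coefficients be at most $U$ in magnitude and that each site appear in at most $z$ terms. Finite-range density-density and current-current interactions qualify. We write the part containing four $\eta$'s as $\sum_xV_x\eta_x$, where $x=\{a<b<c<d\}$ is a quartet of sites and $\eta_x=\eta_a\eta_b\eta_c\eta_d$. We also regard $V_{abcd}$ as an antisymmetric tensor, and as a symmetric matrix $\mathsf V$ whose rows and columns are the pairs $a<b$ and $c<d$.

The kernel of $M^T$ supplies $N$ zero modes $\gamma_i'$, separated by a gap $\epsilon$ from the other levels. Their wavefunctions $\phi_{ia}$ are the rows of a uniformly random $N\times D$ matrix with $\phi\phi^T=1$. Projecting onto them gives, up to a constant,
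\begin{equation}
\Hp=\sum_xV_x\,\chi_a\wedge\chi_b\wedge\chi_c\wedge\chi_d,\quad \chi_a=\sum_i\phi_{ia}\gamma_i',
\label{Hproj}
\end{equation}
where $\wedge$ denotes the antisymmetrized product. We compare $\Hp$ with the SYK model at coupling
\begin{equation}
\bar J^2=\frac{4N^3}{D^4}\sum_xV_x^2\le zJ_0^2,\qquad J_0\equiv U\rho^{3/2}.
\label{Jbar}
\end{equation}
Outside the theorem below we assume $\sum_xV_x^2\sim U^2\Nd$, so that $\bar J\sim J_0$.

{\bf \emph{Error bounds.}}~Let $F(X)=-T\ln\Tr e^{-X/T}$, and let $\E$ denote the disorder average. To allow for leads and other probes, let $K$ be any nonrandom, parity-even Hermitian operator on the zero modes and a finite auxiliary system. Set $F_{\rm SYK}=\E F(H_{\rm SYK}+K)$. Throughout, $C$ and $c$ are positive constants that depend only on $z$.

\emph{Theorem.} Let $N\ge4$ be even and $\rho\le1$.

$(i)$ For every $T>0$ and every $K$,
\begin{equation}
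\frac{\E|F(\Hp+K)-F_{\rm SYK}|}{NJ_0}\le C\Big[\Big(1+\frac{J_0^2}{T^2}\Big)\sqrt\rho+\frac1{\sqrt N}\Big].
\label{bound1}
\end{equation}

$(ii)$ For $K=0$ the right side can be replaced by $C(\rho^{1/6}+N^{-1/2})$, for all $T\ge0$.

$(iii)$ For each realization of $M$ with $\epsilon>0$ there is a constant $E_c$, independent of $T$ and $K$, such that
\begin{align}
0&\le F(\Hp+K)+E_c-F(H+K)\nonumber\\
&\le \Nd\big(CU^2/\epsilon+Te^{-\epsilon/2T}\big).
\label{bound2}
\end{align}

Appendix~\ref{AppProof} gives the proof. It also shows that $\epsilon\ge cW\rho$ except with probability exponentially small in $N$. In units of $NJ_0$ the excited levels therefore contribute at most $C(U/W)\rho^{-7/2}$, plus an activated term. The choice $U=W\rho^4$, for instance, makes their contribution $O(\sqrt\rho)$ for $T\lesssim J_0$.

For any desired accuracy we can thus fix $\rho$ and $U/W$ once and then add wires without limit. The dot grows linearly with $N$, and $\bar J$ stays constant. The bounds hold for typical single samples, even though the $\sim N^4$ couplings depend on only $\sim N^2/\rho$ random numbers. He \cite{He} proved that $F_{\rm SYK}/N$ at $K=0$ converges to the value predicted by Eq.~\eqref{SD} at every $T>0$, and that the ground-state energy per mode converges to its $T\to0$ limit. The device inherits both statements up to the errors above.

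Because $K$ is arbitrary, responses are controlled too. Take $K=K_0+\kappa K_1$ with $\|K_1\|\le N$; for example, $K_1$ may describe tunneling between the zero modes and leads. If $\delta$ is $J_0$ times the right side of Eq.~\eqref{bound1}, then
\begin{equation}
\frac1N\int_0^{\kappa_0}\!d\kappa\;\E\big|\langle K_1\rangle_{\rm proj}-\E\langle K_1\rangle_{\rm SYK}\big|\le8\sqrt{\kappa_0\delta}.
\label{response}
\end{equation}

{\bf \emph{Large-$N$ solution.}}~We now keep $\rho$ fixed, with no assumption that it is small. The model \eqref{Hproj} has the action
\begin{equation}
S=\int d\tau\Big[\frac14\Gamma^T\partial_\tau\Gamma+\frac i2\Gamma^TM\tilde\Gamma+\sum_xV_x\eta_x\Big].
\end{equation}
Indeed, $\tilde\Gamma$ has no kinetic term here. Integrating it out imposes $M^T\Gamma=0$, that is, $\Gamma=\phi^T\gamma'$, with a Jacobian that drops out of correlators. The advantage of this form is that the disorder enters linearly. We can average over $M$ exactly, without ever using the statistics of $J_{ijkl}$. The average produces the weight $\exp[\frac v8\iint Q\tilde Q]$, where $Q=\Gamma(\tau)\cdot\Gamma(\tau')$ and $\tilde Q=\tilde\Gamma(\tau)\cdot\tilde\Gamma(\tau')$.

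The exponent is of order $N$, so $Q$ and $\tilde Q$ take their saddle-point values as $N\to\infty$. Components connecting different replicas are odd under the fermion parity of one replica, and we set them to zero as usual. At the saddle each $\tilde\eta_a$ is free with inverse propagator $-vQ/4$, so $\tilde Q(\omega)=-4\Nd/[vQ(\omega)]$. Each component of $\Gamma$ has the inverse bare propagator $\cG^{-1}=-i\omega/2-v\tilde Q/4$. The constraint gives $Q=NG$, with $G$ the zero-mode Green's function. Hence
\begin{equation}
\frac1{\cG}=-\frac{i\omega}2+\frac1{\rho G},\qquad NG=N\cG+\sum_aG_a .
\label{Weiss}
\end{equation}
The term $N\cG$ comes from the wires, and $G_a=\langle\eta_a\eta_a\rangle$ is computed from the disorder-free action
\begin{equation}
S_{\rm lat}=\frac12\sum_a\iint\eta_a\cG^{-1}\eta_a+\int\sum_xV_x\eta_x .
\label{Slat}
\end{equation}
These equations have the structure of dynamical mean-field theory \cite{DMFT} and contain all of the non-Wick diagrams.

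Define $t_a=1-G_a/\cG$, which measures how strongly site $a$ scatters. Computing $NG/\cG$ from each half of Eq.~\eqref{Weiss} and equating the results yields the sum rule
\begin{equation}
\frac1N\sum_at_a(\omega)=1+\frac{i\omega}2G(\omega).
\label{sumrule}
\end{equation}
Unless $G$ has a pole at $\omega=0$, the low-frequency scattering strengths add up to exactly $N$. A similar count of modes governs the model of Banerjee and Altman \cite{BA}.

Equation~\eqref{sumrule} also holds for the independent Gaussian wavefunctions of Ref.~\cite{LLF}. With variance $1/D$, averaging over them gives Eq.~\eqref{Slat} directly, with $\cG=NG/D$. The saddle point is $G^{-1}=-i\omega/2+\sum_at_a/(D\cG)$, which is Eq.~\eqref{sumrule} again. Our low-energy results therefore apply to that model as well.

For small $\rho$, Eq.~\eqref{Weiss} gives $\cG=\rho G[1+O(\rho)]$, since $|\omega G|\le2$. To second order in $V$,
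\begin{equation}
t_a(\omega)=-\cG(\omega)\Pi_a(\omega),\quad \Pi_a(\tau)=\sum_{x\ni a}V_x^2\,\cG(\tau)^3,
\label{second}
\end{equation}
and the sum rule becomes Eq.~\eqref{SD} with the coupling \eqref{Jbar}. A connected vacuum diagram with $m$ vertices has $2m$ propagators and $O(\Nd)$ placements. With $\beta=1/T$, it contributes $O[N(\beta J_0)^m\rho^{m/2-1}]$ to $\ln Z$. Only the melon, $m=2$, survives as $\rho\to0$.

The number of graphs causes no divergence. Because $G$ has a positive spectral function, Eq.~\eqref{Weiss} shows that $\cG$ does too, with total weight $N/D\le\rho$. Each $\eta_a$ can then be represented by an operator of norm at most $\sqrt\rho$ in its own free-fermion bath. The sum of \emph{all} contractions of $m$ given vertices is thus at most $(U\rho^2)^m$. Since each site meets at most $z$ vertices, the cluster expansion \cite{KP} of Eq.~\eqref{Slat} converges for $\beta U\rho^2=\beta J_0\sqrt\rho<c$.

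The first correction is the triangle diagram. By stationarity we may evaluate it on the SYK solution:
\begin{equation}
\delta\ln Z=\frac{\rho^6}6\Tr\mathsf V^3\iiint G(\tau_{12})^2G(\tau_{23})^2G(\tau_{13})^2 .
\label{triangle}
\end{equation}
When $\Tr\mathsf V^3\sim\Nd U^3$ and $T\gtrsim J_0$, this is of order $N(\beta J_0)^3\sqrt\rho$. Thus neither the rate $\sqrt\rho$ in Eq.~\eqref{bound1} nor the condition $\Nd\gg N$ can be improved in general.

{\bf \emph{Low-energy behavior.}}~At $\Delta=1/4$ the interaction in Eq.~\eqref{Slat} is marginal, so the corrections grow only logarithmically as the energy drops. Write $\cG(\tau)=b(\ell)\sgn\tau/|\tau|^{1/2}$ with $\ell=\ln(\bar J|\tau|)$, and define a running dimension by $d\ln b/d\ell=\frac12-2\Delta$. The function $G\simeq\cG/\rho$ has the same exponent. We discard the usual SYK transients, which decay as powers of $\bar J\tau$.

The dimensionless couplings are $g_x=V_x(\ell)b^2$. Appendix~\ref{AppRG} derives their one-loop flow,
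\begin{gather}
\frac{dg_x}{d\ell}=(1-4\Delta)g_x+B_x,\label{flow}\\
B_{abcd}=\sum_{e,f}\big(g_{abef}g_{efcd}-g_{acef}g_{efbd}+g_{adef}g_{efbc}\big),\nonumber
\end{gather}
and shows that Eq.~\eqref{second} becomes $t_a=4\pi\sum_{x\ni a}g_x^2$. The sum rule then confines the flow to a sphere,
\begin{equation}
\sum_xg_x^2=\frac N{16\pi}.
\label{sphere}
\end{equation}
Each coupling is therefore of order $\sqrt\rho$, which controls the expansion. The dimension acts as the Lagrange multiplier for Eq.~\eqref{sphere}. Using $\sum_xg_xB_x=\Tr\mathsf g^3$, with $\mathsf g$ defined like $\mathsf V$, we find
\begin{equation}
\Delta(\ell)=\frac14+\frac{4\pi}N\Tr\mathsf g(\ell)^3 .
\label{Delta}
\end{equation}
The flow starts from $g\propto V$, so initially
\begin{equation}
\Delta-\frac14=\frac{\sqrt N}{16\sqrt\pi}\frac{\Tr\mathsf V^3}{(\sum_xV_x^2)^{3/2}} .
\end{equation}
Equation~\eqref{flow} is gradient ascent of $\Tr\mathsf g^3$ on the sphere, so at this order $\Delta$ never decreases toward the infrared. The flow is also slow. For any local interaction, Appendix~\ref{AppRG} gives
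\begin{equation}
\Delta=\frac14+O(\sqrt\rho)\quad{\rm for}\quad \bar Je^{-c_V/\sqrt\rho}<\omega\ll\bar J,
\label{window}
\end{equation}
where $c_V>0$ depends on the interaction but not on $N$ or $\rho$. The triple correlation identified by CEA thus does change the physics: it shifts the exponent, by an amount of order $\sqrt\rho$.

Symmetric interactions give true fixed points. As an example, tile the dot with six-site clusters, each with interaction $V(\eta_1\eta_2\eta_3\eta_4+\eta_3\eta_4\eta_5\eta_6+\eta_5\eta_6\eta_1\eta_2)$. Rotations within the three pairs and permutations of the pairs allow only one coupling. Here $B=2g^2$ and $g^2=\rho/8\pi$, so $\Delta=\frac14+\sgn(V)\sqrt{\rho/32\pi}+O(\rho)$.

We can go further when the dot is tiled with \emph{disjoint quartets} of equal $|V|$, the geometry of Ref.~\cite{LLF}. Equation~\eqref{Slat} then splits into identical impurity problems. Pairing the four Majoranas into two fermions turns $\eta_1\eta_2\eta_3\eta_4$ into $-4(n_\uparrow-\frac12)(n_\downarrow-\frac12)$. Each problem is therefore a particle-hole-symmetric Anderson model.

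Consider any power-law solution with $0<\Delta<1/2$. The hybridization function then vanishes as $|\omega|^s$ with $s=1-2\Delta$, and the sum rule requires $t(\omega\to0)=\rho$. The infrared fixed points of this pseudogap model are known \cite{WF,GBI,FV}. At the resonant-level fixed point the interaction drops out and $t=0$. At the local-moment fixed point $G_a/\cG\to0$ and $t=1$. The only other one is the critical point between them, which exists for $0<s<1/2$ and has a universal value $t_c(s)$. For $0<\rho<1$ the solution must sit at this critical point, so that
\begin{equation}
t_c(1-2\Delta)=\rho,\qquad \tfrac14<\Delta<\tfrac12 .
\label{line}
\end{equation}
An ordinary impurity needs fine tuning to be critical. Here the sum rule pins the coupling, and the bath exponent adjusts itself instead. Yukawa-SYK models self-tune in a comparable way \cite{Pan}.

Both ends of the line \eqref{line} are under perturbative control. For small $\rho$ we have $B=0$, and the flow begins at two loops:
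\begin{equation}
\frac{dg}{d\ell}=(1-4\Delta)g+12(\pi-4\ln2)g^3 .
\label{twoloop}
\end{equation}
Fritz and Vojta \cite{FV} obtained this term for the Anderson model, and Appendix~\ref{AppRG} derives it in our normalization. The sum rule fixes $g^2=\rho/4\pi$. For $\rho$ near $1$ the impurity is instead a weakly coupled spin. Its dimensionless Kondo coupling obeys $dj/d\ell=-sj+j^2$ \cite{WF,FV}, and the sum rule fixes $j$ through $1-t=3\pi^2j^2/16$. Setting each flow to zero gives
\begin{equation}
\Delta=\begin{cases}
\dfrac14+\dfrac34\Big(1-\dfrac{4\ln2}\pi\Big)\rho+O(\rho^2),&\rho\to0,\\[3mm]
\dfrac12-\dfrac{2\sqrt{1-\rho}}{\sqrt3\,\pi}+O(1-\rho),&\rho\to1 .
\end{cases}
\label{main}
\end{equation}
The slope at $\rho=0$ is only $0.088$. Unequal couplings $|V_x|$ drift apart at a rate of order $\rho$, so a small spread matters only at energies exponentially small in $1/\rho$.

The line ends at $\rho=1$, beyond which $N-\Nd$ zero modes have no weight in the dot and decouple. This is where Ref.~\cite{LLF} conjectured a transition ($p=1/4$ in their notation). Their finite-frequency fits at $N=30$ drift toward $\Delta=0$ as the dot shrinks through that point. Equation~\eqref{main} predicts that for $\rho<1$ the true exponent, with $N\to\infty$ taken before $\omega\to0$, moves the other way.

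{\bf \emph{Discussion.}}~SYK physics in the wire-dot device does not need independent couplings. A dot with many sites per wire is enough, and the deviations can be computed. The practical gain is large. For $N=32$, reducing $\Nd$ from $N^3\approx3\times10^4$ to $8N=256$ raises $J_0$ by a factor of about $1400$ at fixed $U$. For disjoint quartets the large-$N$ exponent at this ratio is $\Delta\approx0.26$. Tunneling into the dot measures $G_a$, so the conductance should scale with bias with exponent $2\Delta-1$. Comparing dots of different sizes would test Eqs.~\eqref{Delta} and \eqref{main}.

A smaller dot also tolerates more symmetry breaking. CEA found that $\mathcal T$-breaking terms of strength $\lambda$ at the contacts induce bilinears of variance $2\lambda^2N/\Nd^2$. Their contribution to the self-energy, of order $\lambda^2\rho^2$, is small compared with $\bar J^2$ when $\lambda\ll U\sqrt\rho$. This replaces the condition $\lambda\lesssim U/N$ by one that does not tighten with $N$.

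Several questions remain. Like CEA, we assume that random-matrix theory describes the dot. Our sufficient condition $U\ll W\rho^{7/2}$ for neglecting excited levels is probably conservative, because it counts a shift of the vacuum energy as an error. We have computed $t_c(s)$ only near the ends of its range, and generic interactions may reach strong coupling below the window \eqref{window}. Finally, we have not computed out-of-time-order correlators. It would be interesting to learn whether the whole line \eqref{line} is maximally chaotic.

\appendix

\section{Proof of the error bounds}
\label{AppProof}

We first treat Gaussian wavefunctions, then restore orthonormality, and finally include the excited levels. The first step combines the interpolation method for spin-glass universality \cite{CarmonaHu,Crawford} with Stein's method for local dependence \cite{ChenShao}.

\emph{Gaussian wavefunctions.} Let $w$ be an $N\times D$ matrix of independent centered Gaussians with variance $1/D$ and columns $w_a$. Replacing $\phi$ by $w$ in Eq.~\eqref{Hproj} defines $H_G=\sum_xY_x$. A wedge product is unchanged by Gram-Schmidt orthogonalization, so $\|Y_x\|\le U\prod_{a\in x}|w_a|$. Since $\E|w_a|^4\le3\rho^2$,
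\begin{equation}
\E\|Y_x\|^3\le C(U\rho^2)^3 .
\label{moment}
\end{equation}
Reversing the sign of one column shows that $\E Y_x=0$, and that $\E\,Y_x\otimes Y_y=0$ for $x\neq y$. The coefficients of $Y_x$ are $V_x$ times the $4\times4$ minors of its four columns. These minors are uncorrelated and have variance $4!/D^4$. Equation~\eqref{Jbar} therefore gives
\begin{equation}
\sum_x\E\,Y_x\otimes Y_x=\E\,H_{\rm SYK}\otimes H_{\rm SYK}.
\label{cov}
\end{equation}

Let $\Phi(A)=\ln\Tr e^{-\beta(A+K)}$. By Duhamel's formula and H\"older's inequality, a $k$th directional derivative of the trace is at most $\beta^k$ times the trace times the norms of the directions. Hence
\begin{equation}
|\Phi'''(A)[X_1,X_2,X_3]|\le6\beta^3\|X_1\|\|X_2\|\|X_3\|
\label{third}
\end{equation}
for all Hermitian $A$ and $X_k$. Put $A_u=\sqrt u\,H_G+\sqrt{1-u}\,H_{\rm SYK}$, and let $\hat Y_x$ be an independent copy of $Y_x$. Gaussian integration by parts and Eq.~\eqref{cov} yield
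\begin{equation}
\frac{d\,\E\Phi(A_u)}{du}=\frac12\sum_x\E\Big\{\frac{\Phi'(A_u)[Y_x]}{\sqrt u}-\Phi''(A_u)[\hat Y_x,\hat Y_x]\Big\}.
\label{interp}
\end{equation}

Let $R_x$ be the sum of the $Y_y$ whose quartets meet $x$. Let $R_x'$ be the sum of those that meet any quartet in $R_x$. These sums have at most $4z$ and $16z^2$ terms. We now make three replacements in $\E\Phi'(A_u)[Y_x]/\sqrt u$.

$(a)$ Expand $\Phi'$ to first order about $A_u-\sqrt uR_x$, which is independent of $Y_x$. The zeroth-order term averages to zero, leaving $\E\Phi''(A_u-\sqrt uR_x)[Y_x,R_x]$.

$(b)$ Move the base point to $A_u-\sqrt uR_x'$, which is independent of every term in $R_x$. Since distinct $Y_y$ are uncorrelated, the average becomes $\E\Phi''(A_u-\sqrt uR_x')[\hat Y_x,\hat Y_x]$.

$(c)$ Move the base point back to $A_u$.

By Eqs.~\eqref{moment} and \eqref{third} and H\"older's inequality, each step costs at most $C(\beta U\rho^2)^3$. The result cancels the second term in Eq.~\eqref{interp}. There are at most $z\Nd/4$ quartets, and $\Nd(U\rho^2)^3=NJ_0^3\sqrt\rho$. Thus
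\begin{equation}
|\E\Phi(H_G)-\E\Phi(H_{\rm SYK})|\le CN(\beta J_0)^3\sqrt\rho .
\label{stein}
\end{equation}

The free energy is $1$-Lipschitz in the operator norm, and resampling one column of $w$ changes at most $z$ terms. The Efron-Stein inequality then gives
\begin{equation}
{\rm Var}\,F(H_G+K)\le C\Nd(U\rho^2)^2=CNJ_0^2 .
\label{var}
\end{equation}

We also need the size of $H_G$. Every product of Majoranas has normalized trace at most $1$ in magnitude, so Wick's theorem gives $\E\Tr e^{\beta H_{\rm SYK}}\le2^{N/2}e^{N\beta^2\bar J^2/8}$. Apply Eq.~\eqref{stein} to $\pm H_G$ with $K=0$ and $\beta=1/J_0$, and use Jensen's inequality. Both extreme eigenvalues are then bounded in mean, and
\begin{equation}
\E\|H_G\|\le CNJ_0 .
\label{norm}
\end{equation}

\emph{Orthonormal wavefunctions.} Write $w=P\phi$ with $P=(ww^T)^{1/2}$. Rotational invariance implies that $\phi$ is uniformly distributed and independent of $P$. For a symmetric matrix $A$, let $\Lambda_A$ apply $A$ to each index of the coupling tensor of a quartic operator $X$. Then $H_G=\Lambda_P\Hp$.

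We claim that $\|\Lambda_AX\|\le\|A\|^4\|X\|$, a case of the contractivity of second quantization \cite{BKS}. By homogeneity take $\|A\|=1$, and rotate the Majoranas so that $A$ is diagonal. Then $\Lambda_A$ is the average of the norm-preserving maps $\gamma_i\to\sigma_i\gamma_i$ over independent signs with means $A_{ii}$. This proves the claim.

Set $\theta=\|P-1\|$. The function $p(u)=\Lambda_{1+u(P-1)/\theta}\Hp$ is a quartic polynomial in $u$ with norm at most $16\|\Hp\|$ on $[-1,1]$. By Lagrange interpolation its coefficients have norm at most $C\|\Hp\|$. Therefore
\begin{equation}
\|H_G-\Hp\|=\|p(\theta)-p(0)\|\le C(\theta+\theta^4)\|\Hp\| .
\end{equation}
The Gaussian singular-value bound \cite{DS} states that $\theta>\sqrt{N/D}+u/\sqrt D$ with probability at most $2e^{-u^2/2}$. Using independence, we obtain
\begin{equation}
\E\|H_G-\Hp\|\le C\sqrt\rho\;\E\|\Hp\| .
\label{haar}
\end{equation}
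If $\rho$ is below a small constant, Eqs.~\eqref{norm} and \eqref{haar} give $\E\|\Hp\|\le2\E\|H_G\|\le CNJ_0$. Otherwise the same bound follows from $\|\Hp\|\le zU\Nd$. The right side of Eq.~\eqref{haar} is thus at most $CNJ_0\sqrt\rho$. Combining this with Eqs.~\eqref{stein} and \eqref{var} proves $(i)$.

For $(ii)$, set $T_*=J_0\rho^{1/6}$. At $T\ge T_*$ the statement follows from $(i)$. Below $T_*$ each free energy changes by at most $\frac12NT_*\ln2$, because the entropy lies between $0$ and $\frac12N\ln2$.

\emph{Excited levels.} A singular-value decomposition brings the free Hamiltonian to the form $\sum_n\epsilon_n(d_n^\dagger d_n-\frac12)$ with $\epsilon_n\ge\epsilon$. It also gives
\begin{equation}
\eta_a=\chi_a+f_a+f_a^\dagger,\qquad \tilde\eta_a=i(\tilde f_a^\dagger-\tilde f_a),
\end{equation}
where $f_a$ and $\tilde f_a$ are real linear combinations of the $d_n$. Orthogonality of the singular vectors implies that $\chi_a$, $f_a$, and $\tilde f_a$ have norm at most $1$. It also implies that $\sum_af_a^\dagger f_a$ and $\sum_a\tilde f_a^\dagger\tilde f_a$ are at most $\hat n=\sum_nd_n^\dagger d_n$.

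Normal order $H_{\rm int}$ in the $d_n$. The part with no $d_n$ is an even Hermitian polynomial in the $\gamma_i'$, with real coefficients by $\mathcal T$ symmetry. A real multiple of $\gamma_i'\gamma_j'$ with $i\ne j$ is anti-Hermitian, so there is no quadratic term. This part is therefore $\Hp$ plus a constant, which together with $-\frac12\sum_n\epsilon_n$ defines $E_c$.

The remainder $R$ contains at most $C$ terms per site $a$. Each has the form $Xf_a$ or $X\tilde f_a$, or the adjoint of one of these, with $\|X\|\le CU$. For any normalized state $\psi$, the Cauchy-Schwarz inequality gives
\begin{align}
|\langle R\rangle|&\le CU\sum_a\big(\|f_a\psi\|+\|\tilde f_a\psi\|\big)\le CU\sqrt{\Nd\langle\hat n\rangle}\nonumber\\
&\le\frac\epsilon2\langle\hat n\rangle+\frac{CU^2\Nd}\epsilon .
\end{align}
Hence, as operators,
\begin{equation}
H\ge\Hp+E_c+\frac12\sum_n\epsilon_nd_n^\dagger d_n-\frac{CU^2\Nd}\epsilon .
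\end{equation}
The free energy is monotone in the Hamiltonian, which gives the second inequality in Eq.~\eqref{bound2}. The first is the Gibbs variational principle restricted to the vacuum of the $d_n$. This proves $(iii)$.

For the gap we use the theorem of Rudelson and Vershynin \cite{RV}. For every $u>0$, it states that $\epsilon\le u\sqrt v\,(\sqrt D-\sqrt{\Nd-1})$ with probability at most $(Cu)^{N+1}+e^{-cD}$. A small fixed $u$ gives $\epsilon\ge cW\rho$ outside an event of exponentially small probability.

\emph{Responses.} The functions $f(\kappa)=F(\Hp+K)/N$ and $\bar f(\kappa)=F_{\rm SYK}/N$ are concave with slopes in $[-1,1]$, and $\E|f-\bar f|\le\delta$. Comparing $f'$ with its two difference quotients of step $h$ gives
\begin{equation}
\E|f'(\kappa)-\bar f'(\kappa)|\le\bar f'(\kappa-h)-\bar f'(\kappa+h)+4\delta/h .
\end{equation}
The integral over $[0,\kappa_0]$ is at most $4h+4\delta\kappa_0/h$. Choosing $h=\sqrt{\kappa_0\delta}$ proves Eq.~\eqref{response}.

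\section{Flow equations}
\label{AppRG}

Local counterterms cannot renormalize the nonlocal kinetic term in Eq.~\eqref{Slat}, as in other generalized free theories \cite{GR}. The symmetry $\mathcal T$ forbids bilinears without derivatives. Near $\Delta=1/4$, only the quartic couplings flow.

\emph{Scattering strength.} Under $\int d\tau\,e^{i\omega\tau}$, the functions $\sgn\tau/|\tau|^{1/2}$ and $\sgn\tau/|\tau|^{3/2}$ become $i\sgn\omega\sqrt{2\pi/|\omega|}$ and $2i\sgn\omega\sqrt{2\pi|\omega|}$. Their product is $-4\pi$, so Eq.~\eqref{second} gives $t_a=4\pi\sum_{x\ni a}g_x^2$. The slow variation of $b$ enters at higher order.

\emph{One loop.} Write the interaction as $\frac1{24}V_{abcd}\eta_a\eta_b\eta_c\eta_d$, summing over repeated indices. Two vertices can be joined by two lines in $72$ ways. The second-order term of $e^{-S}$ therefore contains
\begin{equation}
-\frac1{16}\iint\cG(\tau_{12})^2\,V_{abef}V_{efcd}\,(\eta_a\eta_b)(\tau_1)(\eta_c\eta_d)(\tau_2).
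\label{bubble}
\end{equation}
Integrating $\cG^2$ over a shell of $|\tau_{12}|$ gives $2b^2d\ell$. So $dV_{abcd}/d\ell$ is $3b^2$ times the antisymmetric part of $V_{abef}V_{efcd}$. Including the variation of $b^2$ yields Eq.~\eqref{flow}.

Closing Eq.~\eqref{bubble} with a third vertex, which carries a factor $-1/3$, gives the weight $\frac1{48}V_{abef}V_{efcd}V_{cdab}=\frac16\Tr\mathsf V^3$ in Eq.~\eqref{triangle}.

\emph{Range of validity.} Define $\|g\|=\max_a\sum_{x\ni a}|g_x|$, whose initial value $g_0$ is of order $\sqrt\rho$. Summing the definition of $B$ over the quartets containing a given site shows that $\|B\|\le6\|g\|^2$. The operator norm of $\mathsf g$ is at most $\|g\|$, and $\Tr\mathsf g^2=6\sum_xg_x^2$. Equations~\eqref{sphere} and \eqref{Delta} then give $|4\Delta-1|\le6\|g\|$. Hence $d\|g\|/d\ell\le12\|g\|^2$, and for $\ell\le1/(24g_0)$ we have
\begin{equation}
\|g\|\le2g_0,\qquad |\Delta-\tfrac14|\le3g_0 .
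\end{equation}
Higher loops carry extra powers of $\|g\|$ and stay small throughout this range. This establishes Eq.~\eqref{window}.

\emph{Two loops.} For a single quartet, consider three vertices at times $\tau_1>\tau_2>\tau_3$. Regrouping the twelve fields by site takes $18$ transpositions and produces no sign. One contraction on each site leaves a slow field $\eta_a$ multiplied by $\cG(\tau_{12})+\cG(\tau_{23})-\cG(\tau_{13})$. The correction to $V$ is thus $V^3$ times the integral of the fourth power of this sum. We drop the monomials in which one propagator appears four or three times, since they are disconnected or dress an external leg.

Put $\tau_{12}=u\tau_{13}$, and let $X=u^{-1/2}$ and $Y=(1-u)^{-1/2}$. The integral over $\tau_{13}$ gives $b^4d\ell$, with coefficient
\begin{align}
I&=\int_0^1\!du\,\big[6(X^2Y^2+X^2+Y^2)-12XY(X+Y-1)\big]\nonumber\\
&=24\int_0^1\frac{du}u\Big(1-\frac1{\sqrt{1-u}}\Big)+12\int_0^1\frac{du}{\sqrt{u(1-u)}}\nonumber\\
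&=12(\pi-4\ln2).
\end{align}
The endpoint poles cancel, as they must when $B=0$. This is the coefficient in Eq.~\eqref{twoloop}.

\emph{Kondo limit.} Let $g_c$ be the local Green's function of the impurity's bath and $\mathsf T$ the $T$-matrix of the bath electrons. At low frequency the hybridization dominates $\cG^{-1}$, so $1-t=G_a/\cG=-g_c\mathsf T$. For an exchange $J_K\,{\bf S}\cdot{\bf s}$ with spin $1/2$, second-order perturbation theory gives $\mathsf T=\frac3{16}J_K^2g_c$. At small $s$ we have $g_c\simeq-i\pi\nu\sgn\omega$, where $\nu$ is the bath density of states per spin at energy $|\omega|$. With $j=J_K\nu$ this yields $1-t=3\pi^2j^2/16$. The conditions $t=\rho$ and $j=s=1-2\Delta$ then give the second line of Eq.~\eqref{main}.

\end{document}
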